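\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\dd}{\,{\rm d}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\title{Existence and decay of rotationally symmetric almost conical sheets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A thin elastic sheet with an angular deficit buckles into a cone with a rounded tip. For the radially symmetric von K\'arm\'an model of an infinite sheet, M\"uller and Olbermann proved that the renormalized energy is well defined and has minimizers, and that these approach an explicit conical state like $\exp(-\sigma\sqrt r)$ for every $\sigma<2$. We give a short, elementary proof of their theorem. A one-sided bound on the derivative of the radial displacement replaces the interpolation estimates. The monotonicity of one quadratic expression replaces the fourth order equation and the stable manifold theorem.
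\end{abstract}

\section{Introduction}

Strongly deformed thin sheets concentrate their elastic energy near ridges and conical points; see \cite{Witten} for a survey. The most symmetric conical point is the \emph{regular cone}, or positive disclination, which is obtained by closing up a sheet that lacks a sector \cite{SN,LW}. An exact cone is unstretched, but its bending energy diverges logarithmically at the tip and at infinity. The sheet avoids the first divergence by stretching in a small core. The second has to be subtracted if one wants to speak of minimizers for an infinite sheet.

M\"uller and Olbermann \cite{MO} studied this renormalized problem for radially symmetric deformations in the von K\'arm\'an approximation. Later work established energy scaling laws for disclinations without any symmetry assumption \cite{O1,O2,KMP}, for indented cones \cite{COT}, and for clamped developable cones \cite{CD}. These results concern bounded sheets of small thickness. For the existence and the asymptotics of the renormalized minimizer we know of no proof other than the one in \cite{MO}.

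The setting is as follows; we write $(u,w)$ for the functions called $(\hat u,\hat w)$ in \cite{MO}. For $\lambda>0$ let
\[
\rho_\lambda=(w^2-1+u')^2+\frac{u^2}{r^2}+\lambda^2\Big(w'^2+\frac{w^2}{r^2}\Big),
\]
\[
\W=\Big\{(u,w)\in W^{1,2}_{\rm loc}((0,\infty),\R^2):\ \int_0^1\rho_\lambda\, r\dd r<\infty\Big\}.
\]
Fix $\psi\in C^\infty([0,\infty))$ with $\psi=0$ near $0$ and $\psi=1$ on $[1,\infty)$, and set
\[
E_\lambda^R(u,w)=\int_0^R\Big(\rho_\lambda-\lambda^2\frac{\psi(r/\lambda)^2}{r^2}\Big)r\dd r .
\]

\begin{theorem}[{\cite[Theorem 1]{MO}}]\label{main}
For every $(u,w)\in\W$ the limit $E_\lambda(u,w)=\lim_{R\to\infty}E^R_\lambda(u,w)$ exists in $\R\cup\{+\infty\}$. The functional $E_\lambda$ is bounded from below, and it has a minimizer in $\W$ with $w\ge0$ and finite energy. Every minimizer with $w\ge 0$ satisfies
\[
u(r)=\frac{\lambda^2}{2r}+o\big(e^{-\sigma\sqrt{r/\lambda}}\big),\qquad
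w(r)=1+o\big(e^{-\sigma\sqrt{r/\lambda}}\big)
\]
as $r\to\infty$, for every $\sigma<2$.
\end{theorem}

In the arXiv version of \cite{MO} the leading term of $u$ is printed as $\lambda/(2r)$. This is a misprint: the change of variables in Section 2 of that paper has $\lambda^2/(2r)$, as required by the scaling \eqref{scale} below.

We keep the starting point of \cite{MO}, which is to write the energy as an integral of squares plus a boundary term. Two difficulties remain after that, and we treat both differently.

The first is to control the boundary term. In \cite{MO} this takes a weighted interpolation inequality, a coupled $L^\infty$ and $L^2$ estimate for $w$, and a trace estimate at $r=1$. We use only that $w^2\ge0$, so that $u'$ is bounded \emph{from above} by the radial strain plus one. As in classical Tauberian arguments, a one-sided bound on the derivative turns an integral bound into a pointwise one (Lemma~\ref{onesided}). That interpolation can be avoided in the lower bound for a bounded sheet was observed by Olbermann \cite{O2}, who tests the membrane term against a truncated logarithm. Our function $\phi$ below corresponds to the derivative of such a logarithm.

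The second is the decay. In \cite{MO} the Euler--Lagrange system is reduced to a nonlinear equation of fourth order in the variable $\sqrt r$. Derivatives up to order four are then estimated, and the stable manifold theorem is applied. We write the system as one complex equation of second order and differentiate one quadratic expression (Proposition~\ref{decay}). The ideas behind this are classical. Complex second order equations for shells of revolution go back to Reissner and Meissner in the linear theory (see \cite{TW}), and indefinite quadratic Lyapunov functions are a standard tool for exponential dichotomies \cite{Coppel}. We need no result from these works or from \cite{MO}, only basic facts about Sobolev functions of one variable.

Section~\ref{model} fixes the variables. Section~\ref{existence} contains the lower bound and the existence of minimizers, and Section~\ref{decaysec} the decay. Two remarks, which are not needed for Theorem~\ref{main}, show that the minimizer with $w\ge0$ is unique and give a bound at the endpoint $\sigma=2$.

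\medskip\noindent
{\bf Notation.} Functions in $W^{1,2}_{\rm loc}$ are taken to be continuous. In Section~\ref{existence}, constants $C$ depend only on the cutoff functions $\psi$ and $\chi$. In Section~\ref{decaysec} they may also depend on the pair $(u,w)$.

\section{The model}\label{model}

{\bf Meaning of the variables.} Consider a sheet of thickness $h$ whose angular deficit is of order $\varepsilon^2\ll1$. The circle of radius $r$ is mapped to a horizontal circle of radius $r+\frac{\varepsilon^2}2(u(r)-r)$, whose height has derivative $\varepsilon w(r)$, and $\lambda=h/\varepsilon$. The first two terms of $\rho_\lambda$ are the squares of the radial strain and of the hoop strain, and the rest is due to bending. See \cite[Section 2]{MO} for the derivation.

\medskip\noindent
{\bf Rescaling.} For $(u,w)\in W^{1,2}_{\rm loc}$ the density $\rho_\lambda$ is locally integrable on $(0,\infty)$. Hence $E^R_\lambda$ is finite on $\W$. The map
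\[
(u,w)\mapsto(u_\lambda,w_\lambda)=\big(\lambda^{-1}u(\lambda\,\cdot),\,w(\lambda\,\cdot)\big)
\]
is a bijection of $\W$, and a change of variables gives
\begin{equation}\label{scale}
E^R_\lambda(u,w)=\lambda^2E_1^{R/\lambda}(u_\lambda,w_\lambda).
\end{equation}
Unless stated otherwise, we take $\lambda=1$ and drop the index.

\medskip\noindent
{\bf Deviation from the conical state.} For the limiting state $u=1/(2r)$, $w=1$, the radial strain multiplied by $r$ equals $-1/(2r)$. We cut this function off near the origin. Fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. For $(u,w)\in W^{1,2}_{\rm loc}$ define
\begin{equation}\label{defs}
\boxed{
\begin{aligned}
\phi&=-\frac{\chi}{2r},\qquad p=r(w^2-1+u')-\phi,\qquad q=u-r\phi',\\
g&=\frac{p^2+q^2+(1-\chi)w^2}{r}+rw'^2\ \ge 0,\\
G_R&=\int_0^Rg\dd r,\qquad G=\int_0^\infty g\dd r .
\end{aligned}}
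\end{equation}
On $(0,1)$ we have $g=r\rho$. So $(u,w)\in\W$ if and only if $G_R<\infty$ for all finite $R$. On $(2,\infty)$ we have
\begin{equation}\label{far}
q=u-\frac1{2r},\qquad q'=\frac pr+1-w^2,\qquad g=\frac{p^2+q^2}r+rw'^2 .
\end{equation}
For the pair $(u,w)=(r\phi',\chi)$ we have $q=0$ everywhere, $g=r$ on $(0,1)$ and $g=0$ on $(2,\infty)$. In particular, this pair has $G<\infty$.

\section{Existence of minimizers}\label{existence}

We show that $E$ differs from the nonnegative functional $G$ by a constant, and then minimize $G$. Expanding the squares in \eqref{defs} gives
\[
\frac{p^2+q^2}r=r(w^2-1+u')^2+\frac{u^2}r+\frac{\chi(w^2-1)}r-2(\phi u)'+\frac{\phi^2}r+r\phi'^2 .
\]
Therefore
\[
r\rho-\frac{\psi^2}r=g+2(\phi u)'+k,\qquad\text{where}\quad k=\frac{\chi-\psi^2-\phi^2}{r}-r\phi'^2 .
\]
The function $k$ does not depend on $(u,w)$. It vanishes near $0$ and equals $-1/(2r^3)$ for $r\ge2$. Put $K=\int_0^\infty k\dd r$. Since $\phi$ vanishes near $0$, integration yields
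\begin{equation}\label{identity}
E^R=G_R+K-\frac{q(R)}R-\frac1{4R^2}\qquad\text{on $\W$, for }R\ge2 .
\end{equation}

\begin{lemma}\label{onesided}
For $(u,w)\in\W$ and $a\ge2$,
\[
\max\{q(a+1),\,-q(a)\}\le1+\sqrt{2(a+1)\,G_{a+1}} .
\]
\end{lemma}

\begin{proof}
By \eqref{far}, $q'\le1+|p|$ on $(2,\infty)$. So for every $x\in[a,a+1]$ the numbers
\[
q(a+1)=q(x)+\int_x^{a+1}q'\dd r\qquad\text{and}\qquad -q(a)=-q(x)+\int_a^xq'\dd r
\]
are both at most $|q(x)|+1+\int_a^{a+1}|p|\dd r$. Averaging over $x$, we see that they are at most $1+\int_a^{a+1}(|p|+|q|)\dd r$. Now use $(|p|+|q|)^2\le2rg$ and the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{welldef}
Let $(u,w)\in\W$. Then $E^R\ge\frac12G_R-C$ for all $R\ge3$, and
\[
E=\lim_{R\to\infty}E^R=G+K\in[K,+\infty].
\]
If $G<\infty$, then $q(R)=O(\sqrt R)$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Lemma~\ref{onesided} with $a=R-1$ gives
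\[
\frac{q(R)}R\le\frac1R+\sqrt{\frac{2G_R}R}\le\frac12G_R+\frac2R .
\]
With \eqref{identity} this proves the lower bound. In particular $E^R\to\infty$ if $G=\infty$. If $G<\infty$, then Lemma~\ref{onesided} with $a=R-1$ and with $a=R$ shows that $q(R)=O(\sqrt R)$, and \eqref{identity} gives $E^R\to G+K$.
\end{proof}

This also recovers the energy scaling for a bounded sheet found in \cite{MO}.

\begin{cor}
For $0<\lambda\le\frac13$,
\[
|\log\lambda|-C\le\lambda^{-2}\inf_{\W}\int_0^1\rho_\lambda\,r\dd r\le|\log\lambda|+C .
\]
\end{cor}

\begin{proof}
By \eqref{scale} the middle expression equals $\inf_\W E^{1/\lambda}+|\log\lambda|+\int_0^1\psi^2r^{-1}\dd r$. The infimum is at least $-C$ by Lemma~\ref{welldef}. It is at most $C$ by \eqref{identity} for the pair $(r\phi',\chi)$.
\end{proof}

\begin{theorem}\label{exist}
The functional $E$ has a minimizer in $\W$ with $w\ge0$ and finite energy.
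\end{theorem}

\begin{proof}
By Lemma~\ref{welldef} it suffices to minimize $G$, whose infimum is finite. Let $(u_j,w_j)$ be a minimizing sequence. We may take $w_j\ge0$, since $G(u,|w|)=G(u,w)$.

Let $0<a<1<b<\infty$. The bound on $G$ controls $w_j'$ in $L^2(a,b)$ and $w_j$ in $L^2(a,1)$. So $w_j$ is bounded in $W^{1,2}(a,b)$, and hence in $L^\infty(a,b)$. The bound on $G$ also controls $p_j$ and $q_j$ in $L^2(a,b)$, so $u_j$ is bounded in $W^{1,2}(a,b)$ by \eqref{defs}. A diagonal subsequence therefore converges to some $(u,w)$ with $w\ge0$, weakly in $W^{1,2}(a,b)$ and uniformly on $[a,b]$, for all such $a,b$. Then $p_j,q_j,w_j,w_j'$ converge weakly in $L^2(a,b)$ to $p,q,w,w'$, and so
\[
\int_a^bg\dd r\le\liminf_{j\to\infty}G(u_j,w_j)=\inf_\W G .
\]
Letting $a\to0$ and $b\to\infty$ shows that $(u,w)\in\W$ and that it minimizes $G$.
\end{proof}

\begin{rem}[Uniqueness]
There is only one minimizer with $w\ge0$. The reason is the convexity of the Dirichlet integral in $w^2$, familiar from \cite{BBL}. Given two such minimizers, let $u=\frac12(u_1+u_2)$ and $w=\big(\frac12(w_1^2+w_2^2)\big)^{1/2}$. The Euclidean norm is $1$-Lipschitz, so $w\in W^{1,2}_{\rm loc}$ and $w'^2\le\frac12(w_1'^2+w_2'^2)$. Since $p$ and $q$ are affine in $(u,w^2)$,
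\[
G(u,w)\le\min_\W G-\frac14\int_0^\infty\frac{(p_1-p_2)^2+(q_1-q_2)^2}r\dd r .
\]
Hence $q_1=q_2$ and $p_1=p_2$, which means $u_1=u_2$ and $w_1^2=w_2^2$.
\end{rem}

\section{Decay properties}\label{decaysec}

We first show that $w\to1$. On dyadic intervals, the stretching energy controls the mean of $w^2-1$ and the bending energy controls the oscillation of $w$. A quantitative form of this mechanism is used in \cite[Section 3]{COT}.

\begin{lemma}\label{limit}
If $(u,w)\in\W$, $G<\infty$ and $w\ge0$, then $w(R)\to1$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Let $R\ge2$. By Cauchy--Schwarz, $\int_R^{2R}|p|r^{-1}\dd r\le\sqrt G$. So \eqref{far} and Lemma~\ref{welldef} give
\[
\int_R^{2R}(w^2-1)\dd r=\int_R^{2R}\frac pr\dd r+q(R)-q(2R)=O(\sqrt R).
\]
Hence there is $\xi\in[R,2R]$ with $|w(\xi)-1|\le|w(\xi)^2-1|=O(R^{-1/2})$; the first inequality uses $w\ge0$. Finally, by Cauchy--Schwarz again,
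\[
|w(R)-w(\xi)|^2\le\int_R^{2R}rw'^2\dd r\to0.\qedhere
\]
\end{proof}

\begin{prop}\label{decay}
Let $(u,w)$ be a minimizer of $E$ with $w\ge0$. Then $w-1$ and $u-1/(2r)$ are $o(e^{-\sigma\sqrt r})$ as $r\to\infty$, for every $\sigma<2$.
\end{prop}

\begin{proof}
\emph{Step 1: the equation.} By Lemma~\ref{welldef}, $(u,w)$ minimizes $G$, and $G<\infty$. Varying $u$ and $w$ in a direction $\eta\in C_c^\infty(2,\infty)$ gives
\[
\int\Big(p\eta'+\frac{q\eta}r\Big)\dd r=0,\qquad\int(2pw\eta+rw'\eta')\dd r=0 .
\]
That is,
\begin{equation}\label{EL}
rp'=q,\qquad(rw')'=2pw\qquad\text{on }(2,\infty).
\end{equation}
Since $q$ is continuous, $p$ is $C^1$. Then \eqref{far} and \eqref{EL} show that $p$ and $w$ are $C^2$. Set
\[
v=w-1,\qquad z=v+ip .
\]
By \eqref{EL} and \eqref{far}, $(rv')'=2p+2pv$ and $(rp')'=q'=p/r-2v-v^2$. Thus
\begin{equation}\label{complex}
(rz')'=-2iz+f,\qquad f=v(2p-iv)+\frac{ip}r .
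\end{equation}
We have $|f|\le\delta|z|$ with $\delta=2|v|+1/r$, and $\delta\to0$ by Lemma~\ref{limit}. From $rp'=q$ we also get
\[
r|z'|^2\le g,\qquad|(p^2)'|=\frac{2|pq|}r\le g .
\]
In particular $p$, and hence $z$, is bounded on $[3,\infty)$.

\smallskip
\emph{Step 2: a monotone quantity.} Define
\[
Q=\Re\big((1+i)\,\bar z\,rz'\big),\qquad H=r|z'|^2+2|z|^2 .
\]
Since $(1+i)(-2i)=2-2i$, equation \eqref{complex} gives $Q'=H+\Re((1+i)\bar zf)$. Consequently
\begin{equation}\label{key}
Q'\ge(1-\delta)H,\qquad\text{and also}\qquad|Q|\le\sqrt2\,r|z||z'|\le\frac{\sqrt r}2H .
\end{equation}
Let $0<\sigma<2$ and $c=(2-\sigma)/4$. Choose $r_0\ge3$ with $\delta\le c$ on $[r_0,\infty)$. On this interval $Q$ is nondecreasing, and $Q^2/r\le2|z|^2g$ is integrable. Since $1/r$ is not integrable, it follows that $Q\le0$ there. By \eqref{key},
\[
\big(e^{2\sigma\sqrt r}Q\big)'=e^{2\sigma\sqrt r}\Big(Q'+\frac{\sigma Q}{\sqrt r}\Big)
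\ge\Big(1-\delta-\frac\sigma2\Big)e^{2\sigma\sqrt r}H\ge c\,e^{2\sigma\sqrt r}H
\]
on $[r_0,\infty)$. Integrating and using $Q\le0$, we obtain
\begin{equation}\label{weighted}
c\int_{r_0}^\infty e^{2\sigma\sqrt r}H\dd r\le e^{2\sigma\sqrt{r_0}}\,|Q(r_0)|<\infty .
\end{equation}

\smallskip
\emph{Step 3: pointwise decay.} Since $q=rp'$ and $q'=p/r-v(2+v)$, we have
\[
v^2+v'^2+q^2+q'^2\le CrH\qquad\text{on }[3,\infty).
\]
The factor $r$ is absorbed by using \eqref{weighted} with a slightly larger $\sigma$. So $e^{\sigma\sqrt r}v$ and $e^{\sigma\sqrt r}q$ belong to $W^{1,2}(3,\infty)$ for every $\sigma<2$. Functions in this space tend to zero at infinity.
\end{proof}

\begin{rem}[The endpoint $\sigma=2$]
By Proposition~\ref{decay}, $\delta/\sqrt r$ is integrable at infinity. On $[r_0,\infty)$ we have $Q\le0$ and $\delta\le\frac12$, so \eqref{key} gives $|Q|'\le-2(1-\delta)|Q|/\sqrt r$ and then
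\[
\int_r^\infty H\le2|Q(r)|\le Ce^{-4\sqrt r}.
\]
Moreover $H'=2\Re\big(\bar z'(rz')'\big)-|z'|^2+4\Re(\bar zz')$, so $|H'|\le CH/\sqrt r$ by \eqref{complex}. As $H$ is integrable, $H(r)\le\int_r^\infty|H'|\le Cr^{-1/2}e^{-4\sqrt r}$. Thus, for large $r$,
\[
|w-1|+|w'|+|q'|\le Cr^{-1/4}e^{-2\sqrt r},\qquad\Big|u-\frac1{2r}\Big|\le Cr^{1/4}e^{-2\sqrt r}.
\]
\end{rem}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{welldef}, Theorem~\ref{exist} and Proposition~\ref{decay} prove the case $\lambda=1$. For general $\lambda$, \eqref{scale} shows that $E_\lambda(u,w)$ exists and equals $\lambda^2E_1(u_\lambda,w_\lambda)\ge\lambda^2K$. So $(u,w)$ minimizes $E_\lambda$ exactly when $(u_\lambda,w_\lambda)$ minimizes $E_1$. The remaining assertions follow from $u(r)=\lambda u_\lambda(r/\lambda)$ and $w(r)=w_\lambda(r/\lambda)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBL} R.~Benguria, H.~Brezis and E.~H.~Lieb. The Thomas--Fermi--von Weizs\"acker theory of atoms and molecules. \emph{Comm. Math. Phys.} 79 (1981), 167--180.

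\bibitem{CD} S.~Conti and P.~Dondl. A logarithmic lower bound for clamped conical sheets. arXiv:2612.00263.

\bibitem{COT} S.~Conti, H.~Olbermann and I.~Tobasco. Symmetry breaking in indented elastic cones. arXiv:1512.07029.

\bibitem{Coppel} W.~A.~Coppel. \emph{Dichotomies in Stability Theory}. Lecture Notes in Mathematics 629, Springer, 1978.

\bibitem{KMP} R.~Kupferman, C.~Maor and D.~Padilla-Garza. Energy scaling laws for thin elastic sheets with topological defects. arXiv:2608.23134.

\bibitem{LW} T.~Liang and T.~A.~Witten. Spontaneous curvature cancellation in forced thin sheets. \emph{Phys. Rev. E} 73 (2006), 046604.

\bibitem{MO} S.~M\"uller and H.~Olbermann. Almost conical deformations of thin sheets with rotational symmetry. arXiv:1212.0705.

\bibitem{O1} H.~Olbermann. Energy scaling law for a single disclination in a thin elastic sheet. arXiv:1509.07378.

\bibitem{O2} H.~Olbermann. The shape of low energy configurations of a thin elastic sheet with a single disclination. arXiv:1702.06468.

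\bibitem{SN} H.~S.~Seung and D.~R.~Nelson. Defects in flexible membranes with crystalline order. \emph{Phys. Rev. A} 38 (1988), 1005--1018.

\bibitem{TW} S.~Timoshenko and S.~Woinowsky-Krieger. \emph{Theory of Plates and Shells}. Second edition, McGraw-Hill, 1959.

\bibitem{Witten} T.~A.~Witten. Stress focusing in elastic sheets. \emph{Rev. Mod. Phys.} 79 (2007), 643--675.

\end{thebibliography}
\end{document}
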